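\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\CC{\mathcal C}
\def\JJ{\mathcal J}
\def\OO{\mathcal O}
\def\RR{\mathcal R}
\def\g{\mathfrak g}
\def\d{\mathrm d}
\def\pa{\partial}
\def\ep{\epsilon}
\def\Tr{\operatorname{Tr}}
\def\la{\langle}
\def\ra{\rangle}

\title{Converse of the Spectral Transform and Classification\\ of Symplectic Structures on Families of Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

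\begin{abstract}
The spectral transform turns a space of rational matrices into a symplectic family of Jacobians. We treat the converse problem. Consider a non-constant family of $n$-sheeted covers of the sphere with $n\ge3$ and genus $g\ge n^2$, whose branch points are simple and are permuted transitively by the monodromy. We classify the algebraic symplectic forms that make the Jacobians of these curves into an integrable system. Every such system admits an algebraic separation of variables on a surface $Y^2=4X^3-g_2(z)X-g_3(z)$ with $\deg g_2\le8$ and $\deg g_3\le12$, up to an explicit twist which occurs only if the curves cover a fixed elliptic curve. Cuspidal, nodal and smooth cubics give systems of Gaudin, Sklyanin and elliptic type. No $r$-matrix, ambient surface or condition at infinity is assumed. The proof combines variational formulas, semipositivity of Hodge bundles and reduction modulo primes.

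\medskip\noindent
\emph{Key words:} spectral transform; separation of variables; variational formulas; $p$-curvature

\noindent
\emph{2020 Mathematics Subject Classification:} 14H70; 37J38; 53D30
\end{abstract}

\section{Introduction}

Many finite-dimensional integrable systems are solved by one and the same device. A matrix $A(z)$, rational in $z$, is replaced by its spectral curve $\det(A(z)-y\mathbf 1)=0$ and a point of the Jacobian of that curve. If the point is represented by a divisor $P_1+\dots+P_g$, the Kirillov--Kostant form becomes $\sum_k\delta y(P_k)\wedge\delta z(P_k)$, see \cite{AHH,BBT}. Bertola, Korotkin and Sasani \cite{BKS} derived an action-angle version of this statement from variational formulas for the Szeg\H{o} kernel, which reduce the computation to residues at the branch points. For quadratic brackets there is a similar formula with $\log y$ in place of $y$ \cite{HM,Skl}.

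In all these results one starts from a known bracket and finds that it comes from a 2-form on an algebraic surface. Here we ask whether this is forced. Given only the curves, which symplectic forms can the family of their Jacobians carry? The general theories of Veselov and Novikov \cite{VN}, Hurtubise \cite{Hur} and Krichever and Phong \cite{KP} take some form of separability as an axiom. We show that, for a large class of spectral curves, separability follows from algebraicity, and we determine the surfaces that can occur.

Our data are a smooth irreducible complex algebraic variety $B$ of dimension $g$, a smooth family $\pi\colon\CC\to B$ of connected projective curves of genus $g$, and a morphism $z\colon\CC\to\P^1$ of degree $n$ on each curve. On the general curve $C$ of the family, let $K$ be the canonical class and $H$ the class of a fibre of $z$. We impose two conditions.
\begin{itemize}
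\item[(C1)] The curves are not all isomorphic. The cover $z\colon C\to\P^1$ has simple branch points, and the ramification divisor $\RR\subset\CC$ is irreducible.
\item[(C2)] We have $h^0(2H)=3$. The system $|K-2H|$ has no base points and maps $C$ onto an irrational curve.
\end{itemize}
Given (C1), condition (C2) holds automatically if $n\ge3$ and $g\ge n^2$. Both conditions hold for the curves of \cite{BKS} when $n\ge3$ and there are at least six poles. Neither of them refers to a symplectic structure.

Let $\JJ\to B$ be the family of Jacobians, or a torsor under it. Let $\omega$ be \emph{any} algebraic symplectic form on $\JJ$ for which the fibres are Lagrangian. We shrink $B$ freely, and by a \emph{base change} we mean a dominant generically finite one.

The main result, Theorem \ref{main}, is as follows. After a base change and a M\"obius transformation of $z$ with coefficients in $\C(B)$, one has
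\begin{gather}\label{sep}
\omega=\sum_{k=1}^g\sigma(P_k)+\beta ,
\end{gather}
where $\beta$ is a closed 2-form on $B$ and $\sigma$ is a regular 2-form on $\CC$. The term $\beta$ has no effect on the flows of the Hamiltonians and can always be added. If the Jacobians have no constant factor up to isogeny, then there are rational functions $X$, $Y$ on $\CC$ and polynomials $g_2$, $g_3$ with constant coefficients such that
\begin{gather}\label{weier}
\sigma=\frac{\delta X\wedge\delta z}{Y},\qquad Y^2=4X^3-g_2(z)X-g_3(z),\qquad \deg g_2\le8,\quad\deg g_3\le12 .
\end{gather}
The only other possibility is that there is a map $q\colon\CC\to E$ to a fixed elliptic curve and
\begin{gather}\label{twist}
\sigma=\delta q\wedge(\delta z-\alpha)\qquad\text{or}\qquad\sigma=\delta q\wedge(\delta\log z-\alpha),
\end{gather}
where $\alpha$ is a closed 1-form on $B$.

A cuspidal cubic in \eqref{weier} gives $\delta y\wedge\delta z$, and hence rational matrices with fixed singular parts of the eigenvalues. A nodal cubic gives the forms of Sklyanin type, and a smooth cubic gives an elliptic surface, in general a K3 surface. The answer resembles the trichotomy of Belavin and Drinfeld \cite{BD}, although no Yang--Baxter equation is present.

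The proof has three steps. In Section \ref{secvar} we use the variations of the branch points to construct $\sigma$ together with a flat $\mathrm{PGL}_2$-connection on $B$. The flat coordinate of this connection is the true spectral parameter, but at this stage it may be transcendental. In Section \ref{secconj} we show that, if this parameter is algebraic, then the conjugate variable takes values in a one-dimensional algebraic group. In Section \ref{secalg} we prove that the parameter is algebraic, except in the case \eqref{twist}. The key point is that a nonzero $p$-curvature would produce a symmetry of the system. Section \ref{seccurves} prepares these steps and Section \ref{secmain} combines them. Section \ref{seclast} contains examples and a comparison with earlier work.

\section{Spectral covers and their canonical curves}\label{seccurves}

\subsection{Notation and consequences of the conditions}

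We write $\d$ for the differential along a curve and $\delta$ for the exterior differential on $B$, $\CC$ and $\JJ$. Put $V=H^0(C,K)$. The ramification divisor of $C$ is
\begin{gather*}
R=x_1+\dots+x_r\sim K+2H,\qquad r=2g-2+2n .
\end{gather*}
We may assume that the branch points $z_j=z(x_j)$ are finite. Near $x_j$ we use the coordinate $\zeta$ defined by $z=z_j+\zeta^2/2$. Evaluation of differentials at $x\in C$ gives a functional $\ep_x\in V^*$, defined up to a factor. At $x_j$ we normalize it by $\ep_j(\xi)=(\xi/\d\zeta)(x_j)$.

Let $\g\cong\mathfrak{sl}_2$ be the space of regular vector fields $u=u(z)\pa_z$ on $\P^1$. A rational vector field $u$ on $\P^1$ lifts to $C$, and $\la u,\xi\ra=u(z)\,\xi/\d z$ is its pairing with a differential $\xi$. The sum over the sheets is denoted by $\Tr$. Since the sphere has no holomorphic differentials, $\Tr\xi=0$ for $\xi\in V$. Since the branch points are simple, the monodromy group of the cover is $S_n$, and there are no intermediate covers.

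We use three classical theorems on a non-hyperelliptic curve. By Noether's theorem, the maps $S^kV\to H^0(kK)$ are surjective. By Petri's theorem, the ideal of the canonical curve is generated by quadrics unless $C$ is trigonal or a plane quintic. In the trigonal case the quadrics generate the ideal of the scroll swept out by the trisecant lines, see \cite[Chapter III]{ACGH}. By Castelnuovo's theorem \cite[Theorem 2.1]{CD}, the map $V\otimes H^0(L)\to H^0(K+L)$ is surjective if $|L|$ has no base points and maps $C$ onto an irrational curve.

\begin{Lemma}\label{lemcond}
Let the branch points be simple.
\begin{itemize}
\item[\rm(i)] If $n\ge3$ and $g\ge n^2$, then {\rm(C2)} holds.
\item[\rm(ii)] Assume {\rm(C2)}. Then $n\ge3$, $g\ge2n+1$, $h^0(H)=2$, $h^0(2H+x)=3$ for all $x\in C$, and $C$ is not hyperelliptic. If $n\ge4$, the canonical ideal is generated by quadrics. If $n=3$, the scroll has type $(d_1,d_2)$ with $d_1,d_2\ge2$, and $h^0(3H)=4$.
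\end{itemize}
\end{Lemma}

\begin{proof}
If $C$ has a pencil of degree $k<n$, the Castelnuovo--Severi inequality gives
\begin{gather}\label{CS}
g\le(n-1)(k-1).
\end{gather}

(i) Suppose that $f\in H^0(2H+x)$ is not a function of $z$. Then $f$ and $z$ generate the function field, and $\sum_{k=0}^np_k(z)f^{n-k}=0$ with $\deg p_k\le2k+1$. The discriminant has degree at most $2n(n-1)+2(n-1)$ and vanishes at the $r$ branch points. Hence $g\le n(n-1)$, a contradiction. Thus $h^0(2H+x)=3$ for all $x$, so $|K-2H|$ has no base points and has dimension $g-2n+1$. If its image were rational, we would have $K-2H\sim(g-2n+1)H'$ for a pencil $H'$. By \eqref{CS}, $\deg H'\ge3$, and comparing degrees gives $g\le4n-5<n^2$.

(ii) On a hyperelliptic curve a special linear system has rational image, so $C$ is not hyperelliptic and $n\ge3$. From $h^0(K-2H)=g-2n+2\ge3$ we get $g\ge2n+1\ge7$. The values of $h^0(H)$ and $h^0(2H+x)$ follow directly from (C2). For $n\ge4$ the curve is not trigonal, by \eqref{CS}. For $n=3$ we have $z_*K=\OO(-2)\oplus\OO(d_1)\oplus\OO(d_2)$ with $d_1+d_2=g-2$. If some $d_i<2$, then $|K-2H|$ factors through $z$. Hence $d_1,d_2\ge2$, and $h^0(3H)=4$ by duality.
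\end{proof}

\subsection{Two lemmas on the ramification points}

From now on (C1) and (C2) are in force. Let $I_k(R)$ and $I_k(C)$ be the spaces of forms in $S^kV$ that vanish on $R$ and on $C$.

\begin{Lemma}\label{lemcubic}
We have $I_3(R)=V\cdot I_2(R)$, and the cubes $\ep_j^3$ are linearly independent.
\end{Lemma}

\begin{proof}
Independence follows from Noether's theorem and $H^1(3K-R)=H^0(2H-K)^*=0$. Next,
\begin{gather*}
I_2(R)/I_2(C)=H^0(K-2H),\qquad I_3(R)/I_3(C)=H^0(2K-2H).
\end{gather*}
By Castelnuovo's theorem it remains to prove that $I_3(C)\subset V\cdot I_2(R)$. For $n\ge4$ this follows from Petri's theorem.

Let $n=3$. We may work modulo the ideal of the scroll. Let $w_1$, $w_2$ be homogeneous coordinates on its rulings, so that $V$ consists of the expressions $p_1(z)w_1+p_2(z)w_2$ with $\deg p_i\le d_i$. The curve is given by a binary cubic $F(z;w_1,w_2)$, and $I_3(C)$ consists of the products $p(z)F$ with $\deg p\le g-4$. The products $p(z)\,\pa F/\pa w_1$ with $\deg p\le d_2-2$ and $p(z)\,\pa F/\pa w_2$ with $\deg p\le d_1-2$ are quadrics. They vanish at the double roots of $F$, that is, on $R$. Since $d_1+d_2-2=g-4$, Euler's identity $3F=\sum w_i\,\pa F/\pa w_i$ finishes the proof.
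\end{proof}

The next lemma is used in all three steps of the proof.

\begin{Lemma}\label{lemrig}
Let $V'\subset V$ have codimension at most one. Let $f\colon V'\to H^0(\OO(R))$ be a linear map such that $\Tr f(\xi)=0$ and
\begin{gather*}
f(\xi)=\frac{h_j\ep_j(\xi)}{\zeta}+O(1)\qquad\text{near }x_j,
\end{gather*}
with $h_j$ independent of $\xi$. Then $f(\xi)=\la u,\xi\ra$ for a rational vector field $u$ on $\P^1$.
\end{Lemma}

\begin{proof}
Apply the residue theorem to $f(\xi)\xi'$ with $\xi'\in V$. It shows that the symmetric form $\Phi=\sum h_j\ep_j^2$ vanishes on $V'\times V$. Hence $\Phi=\lambda^2$ for some $\lambda\in V^*$. Since $\Phi$ annihilates $I_2(C)$, every quadric through $C$ vanishes at $\lambda$. So either $\lambda=0$, or $\lambda$ is a point of $C$, or $n=3$ and $\lambda$ lies on the line spanned by a fibre of $z$. Let $D$ be, respectively, zero, this point or this fibre. In each case $\Phi$, viewed as a functional on $H^0(2K)$, vanishes on $H^0(2K-D)$.

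By Serre duality there is a vector field $u\in H^0(T_C(R+D))$ that agrees with $h_j\zeta^{-1}\pa_\zeta$ near each $x_j$ modulo $T_C(D)$. We have $T_C(R+D)\sim2H+D$, so $u$ is lifted from $\P^1$ by Lemma \ref{lemcond}(ii). The poles of $f(\xi)-\la u,\xi\ra$ are bounded by $D$, so this difference is a function of $z$. Its trace is zero, and therefore it vanishes.
\end{proof}

\section{Variations of branch points and the spectral parameter}\label{secvar}

\subsection{A flat connection determined by the symplectic form}

Contracting $\omega$ with a lift of a vector tangent to $B$ gives a holomorphic 1-form on the Jacobian. In this way we identify $T_bB$ with $V$, and the functionals $\ep_x$ become covectors on $B$. Choose \'etale coordinates $b_1,\dots,b_g$ on $B$, and let $\theta_i\in V$ correspond to $\pa/\pa b_i$. Put
\begin{gather*}
\eta=\sum_{i=1}^g\frac{\theta_i}{\d z}\,\delta b_i .
\end{gather*}

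\begin{Proposition}\label{propconn}
There is a unique algebraic $\g$-valued $1$-form $a$ on $B$ such that
\begin{gather}\label{varz}
\delta z_j-a(z_j)=c_j\ep_j,\qquad j=1,\dots,r,
\end{gather}
for some functions $c_j$. All $c_j$ are nonzero, and the connection $\varpi=\delta z-a(z)$ on $B\times\P^1$ is flat. The form
\begin{gather*}
\sigma=\eta\wedge\varpi
\end{gather*}
is regular, closed and nowhere zero on $\CC$, and \eqref{sep} holds after a base change.
\end{Proposition}

\begin{proof}
Let $v_\mu$ be the normalized holomorphic differentials and $\tau$ the period matrix. Since $\omega$ is closed, the periods of $\sum\theta_i\,\delta b_i$ are closed 1-forms on $B$. The $a$-periods are the differentials $\delta I_\mu$ of the action variables, and the $b$-periods are $\sum_\nu\tau_{\mu\nu}\delta I_\nu$. Hence $\pa\tau_{\mu\nu}/\pa I_\rho$ is totally symmetric. This is the cubic condition of Donagi and Markman \cite{DM}. Rauch's formula \cite{Rauch} reads
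\begin{gather*}
\delta\tau_{\mu\nu}=2\pi\mathrm i\sum_j\ep_j(v_\mu)\ep_j(v_\nu)\,\delta z_j .
\end{gather*}
Thus the tensor $c=\sum_j\delta z_j\otimes\ep_j^2$ belongs to $S^3V^*$. It visibly annihilates $V\cdot I_2(R)$. By Lemma \ref{lemcubic}, $c=\sum c_j\ep_j^3$ with unique coefficients, and so
\begin{gather*}
\sum_j(\delta z_j-c_j\ep_j)\otimes\ep_j^2=0 .
\end{gather*}
By Noether's theorem and Serre duality, $\sum h_j\ep_j^2=0$ holds exactly when the $h_j\zeta^{-1}\pa_\zeta$ are the polar parts of an element $u$ of $H^0(T_C(R))=\g$. This means that $h_j=u(z_j)$. We obtain \eqref{varz} with a unique $a$. Being the unique solution of linear algebraic equations, $a$ is rational on $B$. If one $c_j$ vanished identically, all of them would, because $\RR$ is irreducible. Then $\tau$ would be constant, contrary to (C1).

The expressions $\eta\otimes\d z$ and $\varpi\otimes\pa_z$ do not depend on the coordinate on $\P^1$. So $\sigma$ is regular outside $\RR$. Near $x_j$ we have
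\begin{gather}\label{local}
\eta=\zeta^{-1}\ep_j+O(1),\qquad\varpi=c_j\ep_j+\zeta\,\delta\zeta+O(\zeta^2),
\end{gather}
and $\sigma$ is regular there too. Its contraction with a lift of $\pa/\pa b_i$ restricts to $\theta_i$ on $C$. In particular, $\sigma$ has no zeros.

The pullback of $\omega$ under a local Abel map is closed and has the same contractions. The two forms therefore differ by a section of $\pi^*\Omega_B^2$, which comes from $B$ because the curves are compact. Hence $\delta\sigma=\pi^*\gamma$ for a 3-form $\gamma$. Differentiating $\sigma\wedge\sigma=0$ gives $\ep_x\wedge\gamma=0$ for all $x\in C$. The $\ep_x$ span $V^*$ and $g\ge4$, so $\gamma=0$.

Let $\Omega(z)\in\Lambda^2V^*$ be the curvature of $\varpi$. It is a polynomial of degree at most two in $z$. Differentiating $\sigma\wedge\varpi=0$ gives $\ep_x\wedge\Omega(z(x))=0$. The covectors $\ep_x$ over a general value of $z$ span a space of dimension $n-1$, because $h^0(H)=2$. A nonzero 2-form has at most two independent linear factors, so $\Omega=0$ if $n\ge4$. If $n=3$, a nonzero $\Omega(z)$ would be the Pl\"ucker vector of the ruling of the scroll. This is impossible, since that vector has degree $g-2>2$ in $z$.

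Finally, after a base change we can identify $\JJ$ with $\operatorname{Pic}^g$. The form $\omega-\sum_k\sigma(P_k)$ is closed, and its contraction with every vertical vector is zero. It therefore comes from $B$.
\end{proof}

For $\xi\in V$, let $\pa_\xi$ be the lift of $\xi$ to $\CC$ annihilated by $\varpi$, and put $\pa_i=\pa_{\theta_i}$. These vector fields are regular outside $\RR$, and by \eqref{local}
\begin{gather}\label{pole}
\pa_\xi=-c_j\ep_j(\xi)\,\zeta^{-1}\pa_\zeta+\text{regular}\qquad\text{near }x_j .
\end{gather}
They act by Lie derivatives on functions, on differentials along $C$ and on $\g$, and they commute with $\Tr$. Flatness of $\varpi$ and closedness of $\sigma$ give
\begin{gather}\label{closed}
[\pa_i,\pa_k]=0,\qquad\pa_i\theta_k=\pa_k\theta_i .
\end{gather}

\subsection{Symmetries and constant factors of the Jacobian}

\begin{Definition}
A \emph{symmetry} is a pair $(u,\chi)\in\g\oplus V$, depending analytically on $b$ in some small open set, such that
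\begin{gather}\label{sym}
\pa_iu=0,\qquad\pa_i\chi=\d\la u,\theta_i\ra,\qquad i=1,\dots,g .
\end{gather}
\end{Definition}

\begin{Proposition}\label{propsym}
If a nonzero symmetry exists, then $\sigma$ has the form \eqref{twist} after a base change and a M\"obius transformation of $z$.
\end{Proposition}

\begin{proof}
Comparing the double poles in \eqref{sym} gives
\begin{gather}\label{uchi}
c_j\ep_j(\chi)=-u(z_j).
\end{gather}
Since $r>2g-2$, each of $u$ and $\chi$ determines the other. Let $(\tilde u,\tilde\chi)$ be another symmetry. By \eqref{uchi} the function $\la u,\tilde\chi\ra-\la\tilde u,\chi\ra$ has no poles. Its trace is zero, so it vanishes. Applying $\pa_i$ to it gives $\la[u,\tilde u],\theta_i\ra=0$. Hence $\tilde u$ is a constant multiple of $u$, and the symmetries form a line.

The periods of $\chi$ are constant by \eqref{sym}. Conversely, let $\chi$ be any holomorphic differential with constant periods. Then $\pa_\xi\chi=\d f(\xi)$, and by \eqref{pole} the function $f(\xi)$ has the polar parts required in Lemma \ref{lemrig}. Its trace is constant, so we may take it to be zero. The lemma gives $f(\xi)=\la u,\xi\ra$, and $u\in\g$ because $|K|$ has no base points. Now \eqref{closed} yields $\la\pa_ku,\theta_i\ra=\la\pa_iu,\theta_k\ra$. If some $\pa_ku\ne0$, all ratios $\theta_i/\theta_k$ are functions of $z$, which is absurd. So $(u,\chi)$ is a symmetry.

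Thus the holomorphic differentials with constant periods form a local subsystem of rank one in $R^1\pi_*\C$. Such a subsystem has finite monodromy, and the monodromy invariants form a constant Hodge substructure \cite[4.2.8 and 4.1.2]{Del}. After a base change we therefore get a fixed elliptic curve $E$ and a morphism $q\colon\CC\to E$ with $\chi=\d q$. The sum of $q$ over the sheets does not depend on $z$. After a further base change and a translation depending on $b$, this sum is zero. Then $\pa_iq-\la u,\theta_i\ra$ is constant along $C$ and has zero trace, so it vanishes. This gives $\sigma=\delta q\wedge\varpi/u(z)$.

By \eqref{uchi}, $u$ is algebraic, and its discriminant is constant because $\pa_iu=0$. After rescaling the symmetry and making a M\"obius transformation, $u$ becomes $\pa_z$ or $z\pa_z$. The equations $\pa_iu=0$ then say that $a=\alpha u$, and $\alpha$ is closed by flatness.
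\end{proof}

\section{The variable conjugate to the spectral parameter}\label{secconj}

Where $a=0$, the form $\eta$ is closed on the level sets of $z$, and its integral is the variable conjugate to $z$. A priori this integral could have a dense group of periods. We now exclude this. In Section~\ref{secalg} the result will also be needed on a hypersurface in $B$.

Recall that a connected one-dimensional algebraic group over a field of characteristic zero, with a chosen nonzero invariant differential, is the smooth locus of a unique cubic $Y^2=4X^3-g_2X-g_3$ with the differential $\delta X/Y$. Multiplying the differential by $h$ multiplies $g_k$ by $h^{-2k}$.

\begin{Proposition}\label{propconj}
Let $B'\subset B$ be an irreducible subvariety of codimension at most one on which $a$ restricts to zero. Assume that, at a general point, no $\ep_j$ vanishes on $V'=T_bB'$. Then there are $g_2,g_3\in\C(z)$ and rational functions $X$, $Y$ on $\CC'=\pi^{-1}(B')$ such that
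\begin{gather*}
\sigma|_{\CC'}=\frac{\delta X\wedge\delta z}{Y},\qquad Y^2=4X^3-g_2X-g_3 .
\end{gather*}
If $g_2=g_3=0$, then $\sigma|_{\CC'}=\delta y\wedge\delta z$ for a rational function $y$ with $\Tr y=0$. If $B'=B$, then $g_2$ and $g_3$ are polynomials of degree at most $8$ and $12$.
\end{Proposition}

\begin{proof}
Shrink $B'$ to a smooth affine variety. By \eqref{local} we may assume that $z\colon\CC'\to\P^1$ is a smooth morphism. Let $Z$ be its generic fibre, a variety over $F=\C(z)$ which is finite over $B'_F$. It is geometrically irreducible. Indeed, the algebraic closure of $F$ in $\C(\CC')$ defines a constant cover of $\P^1$ dominated by all the curves, and this cover is unramified because every $z_j$ moves. The form $\eta$ is a nonzero closed regular 1-form on $Z$, and its trace to $B'_F$ is zero.

Let $W$ be the space of 1-forms on $Z$ that have zero trace and logarithmic poles at infinity. It is the term $F^1$ of the Hodge filtration on the traceless part of $H^1(Z)$, whose Hodge types are $(1,0)$, $(0,1)$ and $(1,1)$ \cite{Del}. If $W=0$, this whole part vanishes. Then $\eta=\delta y$ on $Z$, and subtracting a function of $z$ makes $\Tr y=0$. This is the case $g_2=g_3=0$, with $X=y^{-2}$ and $Y=-2y^{-3}$.

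Suppose that $W\ne0$. Then $W$ is the space of invariant forms on a quotient of the semi-abelian Albanese variety of $Z$. Take a nonzero quotient $G$ of that group over $F$ which is an abelian variety or a torus. A multiple of the Albanese map gives a morphism $Z\to G$ over $F$, which embeds the invariant forms of $G$ into $W$. Since $\CC'\to\P^1$ is smooth, this morphism extends to a morphism from $\CC'$ to the N\'eron model of $G$ over $\P^1$. For a torus we use the model locally of finite type \cite[Section 10.1]{BLR}.

Let $\mathcal E$ be the vector bundle on $\P^1$ of invariant forms on the N\'eron model. Take a finite cover of $\P^1$ over which $G$ becomes semistable, or split in the case of a torus, and let $\mathcal E'$ be the corresponding bundle on that cover. The N\'eron property embeds $\mathcal E'$ into the pullback of $\mathcal E$ as a subsheaf of full rank. For a torus $\mathcal E'$ is trivial. For an abelian variety, on a suitable cover, it is a direct summand of the Hodge bundle of a semistable family of curves. It then has no quotient of negative degree, by Fujita's theorem \cite{Fuj}. In both cases $\mathcal E$ has no summand of negative degree, so it is generated by global sections.

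A global section pulls back to a relative 1-form $\eta'$ for $\CC'\to\P^1$ which is regular everywhere and has zero trace. On a general curve $C$, the functions $f(\xi)=\eta'(\pa_\xi)$, $\xi\in V'$, satisfy the assumptions of Lemma \ref{lemrig} by \eqref{pole}. Hence $\eta'=u(b,z)\eta$ with a rational function $u$.

Both forms are closed on $Z$, so $\delta u\wedge\eta=0$ there. If $u$ depended on $b$, the direction of $\ep_x|_{V'}$ would depend only on $z(x)$. The linear system $|V'|$, of dimension at least $g-2$, would then factor through $z$. This would give $n(g-2)\le2g-2$, which is false. So $u\in F$. It follows that $\dim G=1$ and that $\eta$ is the pullback of an invariant differential on $G$. This proves the first assertion.

Let $B'=B$. Then $\eta$, viewed as a relative form with values in $z^*K_{\P^1}$, has no zeros. A local generator of $\mathcal E'$ therefore pulls back to $h\eta$, where $h$ is a regular function on the cover and $\eta$ is written in a local coordinate of $\P^1$. The invariants $g_k'$ of this generator are regular, because the reduction is semistable. Hence $g_k=h^{2k}g_k'$ is regular. Thus $g_2\pa_z^4$ and $g_3\pa_z^6$ are global sections of $T_{\P^1}^{\otimes4}=\OO(8)$ and $T_{\P^1}^{\otimes6}=\OO(12)$.
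\end{proof}

\section{Algebraicity of the spectral parameter}\label{secalg}

Throughout this section we assume that there is no nonzero symmetry.

\subsection{Vanishing of the $p$-curvature}

All our data are defined over a finitely generated subring of $\C$. We say that a property holds for \emph{almost all reductions} if it holds at all closed points of a dense open subset of the spectrum of this ring.

\begin{Lemma}\label{lemred}
For almost all reductions, the equations \eqref{sym} have no nonzero solution $(u,\chi)\in\g\oplus V$ rational in $b$.
\end{Lemma}

\begin{proof}
Work over $\C(B)$. On pairs consisting of $u\in\g$ and a rational differential $\chi$, define
\begin{gather*}
\nabla_i(u,\chi)=(\pa_iu,\ \pa_i\chi-\d\la u,\theta_i\ra).
\end{gather*}
These operators satisfy the Leibniz rule, and they commute by \eqref{closed}. Put $M_0=\g\oplus V$, and let $M_{s+1}$ consist of those elements of $M_s$ that every $\nabla_i$ maps into $M_s$. This decreasing chain of finite-dimensional vector spaces stabilizes at a flat connection whose horizontal sections are symmetries. Hence $M_s=0$ for some $s$. This amounts to finitely many conditions on ranks of matrices, so it holds for almost all reductions. A solution of \eqref{sym} lies in every $M_s$.
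\end{proof}

\begin{Proposition}\label{propp}
For almost all reductions, the $p$-curvature of the connection $\varpi$ is zero.
\end{Proposition}

\begin{proof}
Consider a reduction over an algebraically closed field of characteristic $p>n$. We may assume that it satisfies Lemma \ref{lemred} and that $\RR$ remains irreducible. We may also assume that Lemma \ref{lemcond}(ii), Noether's theorem and Petri's theorem persist, and with them Lemma \ref{lemrig}. Let $k$ be the function field of the reduction of $B$, and let $C$ now be the generic curve over $k$. We show that a nonzero $p$-curvature gives a nonzero solution of \eqref{sym}.

\medskip\noindent{\bf The vector field.} The components of the $p$-curvature are the derivations $\pa_i^p\in\g$. They commute with each other and with all $\pa_l$. Suppose that $u=\pa_1^p\ne0$. Then $\pa_lu=0$ for all $l$. Commuting elements of $\mathfrak{sl}_2$ are proportional, and here the factors of proportionality are killed by all $\pa_l$. Therefore
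\begin{gather*}
\pa_i^p=\ell_i^p\,u,\qquad\ell_i\in k,\quad\ell_1=1 .
\end{gather*}
Let $V'$ be the hyperplane of differentials $\xi=\sum\xi_i\theta_i$ with $\sum\ell_i\xi_i=0$. As $K$ is very ample, $V'$ has at most one base point. This cannot be a ramification point: $V'$ is defined over $k$, and all the $x_j$ are conjugate over $k$.

\medskip\noindent{\bf An identity.} Put
\begin{gather*}
e_i=\la u,\theta_i\ra,\qquad w_i=\pa_i^{p-1}e_i,\qquad w(\xi)=\sum_i\xi_i^pw_i .
\end{gather*}
These functions are regular outside $R$ and have zero trace. By \eqref{pole}, the poles of $w_i$ have order at most $2p-1$. By \eqref{closed} we have $\pa_le_i=\pa_ie_l$, and hence
\begin{gather}\label{dw}
\pa_lw_i=\pa_i^pe_l=\ell_i^p\,\la u,\d e_l\ra .
\end{gather}
We claim that, for all $\xi,\xi'\in V$,
\begin{gather}\label{reg}
\bigl(w(\xi)-(\xi/\xi')^p\,w(\xi')\bigr)\frac{\d z}{u(z)}\quad\text{is regular wherever }\xi'\ne0 .
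\end{gather}
Indeed, the vector field $D=\pa_\xi-(\xi/\xi')\pa_{\xi'}=\sum D_i\pa_i$ is regular at such points, by \eqref{pole}. It satisfies $\sum D_ie_i=0$. Adjoin a variable $s$ and extend the derivations by $\pa_is=e_i$. They still commute, and $\pa_i^ps=w_i$, $Ds=0$. The $p$-th power is $p$-linear modulo the span of the $\pa_i$, so
\begin{gather*}
D^p=\sum_iD_i^p\,\pa_i^p+\sum_iD^p(b_i)\,\pa_i .
\end{gather*}
Applying this to $s$ shows that the differential in \eqref{reg} equals $-\sum D^p(b_i)\theta_i$. This proves the claim.

\medskip\noindent{\bf The differential.} Let $\xi\in V'$. By \eqref{dw}, the function $w(\xi)$ is killed by all $\pa_l$, and hence also by $u=\pa_1^p$. These vector fields span the derivations of $k(C)$. Thus $w(\xi)=f(\xi)^p$, where $f(\xi)\in k(C)$ is linear in $\xi$.

The function $f(\xi)$ has zero trace, and its only poles are simple poles on $R$. Choose $\xi'\in V'$ not vanishing at $x_j$. Since $\d z/u$ has at most simple zeros, \eqref{reg} shows that $f(\xi)-(\xi/\xi')f(\xi')$ is regular at $x_j$. So the polar parts are as in Lemma \ref{lemrig}, and
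\begin{gather*}
f(\xi)=h\,\la u,\xi\ra,\qquad\xi\in V',
\end{gather*}
for some $h\in k(z)$. Now define
\begin{gather*}
\chi=\bigl(w_1-(he_1)^p\bigr)\frac{\d z}{u(z)} .
\end{gather*}
This is the differential in \eqref{reg} for $\xi=\theta_1$ and any nonzero $\xi'\in V'$. It is therefore regular away from the base point of $V'$. That point, if it exists, is unramified, and $\Tr\chi=0$. So $\chi$ is regular there as well, and $\chi\in V$.

Finally, $\pa_l$ kills $\d z/u$ and all $p$-th powers, so \eqref{dw} gives $\pa_l\chi=\d e_l$. Thus $(u,\chi)$ solves \eqref{sym}, contrary to Lemma \ref{lemred}.
\end{proof}

\subsection{Finiteness of the Galois group}

The Grothendieck--Katz conjecture predicts that $\varpi$ now has a finite differential Galois group. We do not assume the conjecture. Instead we use the following three theorems.
\begin{itemize}
\item[(A)] If the Galois group of a flat algebraic connection has solvable identity component, and the $p$-curvature vanishes for almost all reductions, then the group is finite \cite{And,Bost,CC}. The passage from number fields to $\C$ is in \cite[Section 7]{And}.
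\item[(B)] A flat meromorphic $\mathfrak{sl}_2$-connection on a projective manifold has at least one of three properties \cite[Theorem E]{LPT}. Either it becomes triangular after a base change, or it is projectively and birationally equivalent to the pullback of a connection on a curve, or it has regular singularities and its projective monodromy comes from a tautological representation of a polydisk Shimura orbifold. In the last case, after a base change, it is projectively equivalent to an eigenbundle for the action of a number field on $H^1_{\mathrm{dR}}$ of an abelian scheme \cite[Section 9]{CS}.
\item[(C)] The $p$-curvature of $H^1_{\mathrm{dR}}$ of an abelian scheme is nilpotent. On the graded pieces of the conjugate filtration it is functorially identified, up to sign, with the pullback of the Kodaira--Spencer map by the absolute Frobenius \cite[Theorem 3.2]{Katz}.
\end{itemize}

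\begin{Proposition}\label{propfin}
The Galois group of $\varpi$ is finite. Consequently $a=0$ after a base change and a M\"obius transformation of $z$.
\end{Proposition}

\begin{proof}
We go through the cases of (B). The triangular case follows from (A) and Proposition \ref{propp}.

\medskip\noindent{\bf The Shimura case.} Here we repeat an argument of Katz. Let $N$ be the number field, and let $W_\iota$ be the eigenbundles, indexed by the embeddings $\iota$ of $N$ into its Galois closure. Let our connection be the projectivization of $W_{\iota_0}$. The $p$-curvature of $W_{\iota_0}$ is scalar by Proposition \ref{propp} and nilpotent by (C), so it is zero.

Given $\iota$, Chebotarev's theorem provides infinitely many primes of the Galois closure whose Frobenius element takes $\iota$ to $\iota_0$. By (C), the Kodaira--Spencer map of $W_\iota$ vanishes for almost all reductions lying over these primes. These reductions are Zariski dense, so the map vanishes in characteristic zero. As this holds for all $\iota$, the abelian scheme is isotrivial, and the Galois group is finite.

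\medskip\noindent{\bf The case of a curve.} After a M\"obius transformation over $\C(B)$, the form $a$ is pulled back by a map $t\colon B\to T$ to a curve. We may assume that the general fibre of $t$ is irreducible. The covector $\delta t$ is not proportional to any $\ep_j$, since otherwise, by irreducibility of $\RR$, it would be proportional to all of them. So Proposition \ref{propconj} applies to the generic fibre of $t$, over an algebraic closure of $\C(T)$. It gives $g_2$, $g_3$, $X$, $Y$ depending algebraically on $t$.

We will find a nonempty horizontal algebraic divisor in $T\times\P^1$. The Galois group then has a finite orbit on $\P^1$, so its identity component is solvable and (A) applies. To check that a divisor is horizontal, we may work analytically on $T$ and replace $z$ by a flat coordinate. Then $\sigma=\eta\wedge\delta z$, and $\eta$ is closed on the level sets of $z$.

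Suppose that $(g_2,g_3)\ne(0,0)$. The periods of $\eta$ over cycles lying in a common level set of $t$ and $z$ do not depend on $t$. They form a subgroup of finite index in the group of periods of $\delta X/Y$ on the cubic. The latter group varies continuously, so it is also independent of $t$, and it determines $g_2$ and $g_3$. Hence $g_2\pa_z^4$ and $g_3\pa_z^6$ are horizontal. The divisor of a nonzero one among them has the required property.

Suppose that $g_2=g_3=0$. On a level set of $z$ we have $\eta-\delta y=\varphi\,\delta t$ with $\Tr\varphi=0$. This form is closed, so $\varphi$ is constant on the general common level sets of $t$ and $z$, which are irreducible. Hence $\varphi=0$ and $\sigma=\delta y\wedge\delta z$. The nonzero rational section $y\,\d z$ of $z^*K_{\P^1}$ must have poles, because this bundle has negative degree on $C$. Since $\sigma$ is regular, the flat coordinate $z$ is constant along each polar component. The image of the polar divisor is therefore horizontal.
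\end{proof}

\section{Classification of symplectic forms}\label{secmain}

\begin{Theorem}\label{main}
Let the family of covers satisfy {\rm(C1)} and {\rm(C2)}; the latter is automatic for $n\ge3$, $g\ge n^2$. Let $\omega$ be an algebraic symplectic form on $\JJ$ with Lagrangian fibres. Then, after a base change and a M\"obius transformation of $z$ with coefficients in $\C(B)$,
\begin{gather*}
\omega=\sum_{k=1}^g\sigma(P_k)+\beta ,
\end{gather*}
where $\beta$ is a closed $2$-form on $B$ and $\sigma$ is a regular $2$-form on $\CC$ of one of the following two kinds.
\begin{itemize}
\item[\rm(a)] The form $\sigma$ is given by \eqref{weier}, and $(z,X,Y)$ maps the general curve birationally onto its image in the Weierstrass surface.
\item[\rm(b)] The curves cover a fixed elliptic curve, and $\sigma$ is given by \eqref{twist}.
\end{itemize}
\end{Theorem}

\begin{proof}
The formula for $\omega$ is part of Proposition \ref{propconn}. If there is a nonzero symmetry, Proposition \ref{propsym} gives (b). Otherwise we may assume that $a=0$, by Proposition \ref{propfin}. Then Proposition \ref{propconj} with $B'=B$ gives \eqref{weier}. Its proof uses only $c_j\ne0$ and not the irreducibility of $\RR$, so it is unaffected by the base change.

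Suppose that $(z,X,Y)$ is not birational on $C$. As there are no intermediate covers, $X$ and $Y$ are then functions of $b$ and $z$. So $\eta$ is the same on all sheets, which contradicts $\Tr\eta=0$.
\end{proof}

\begin{Corollary}\label{cor}
In case {\rm(a)} exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] We have $\sigma=\delta y\wedge\delta z$. The curves are the normalized spectral curves of traceless rational $n\times n$ matrices. The differential $v=y\,\d z$ has constant singular parts over a fixed finite subset of $\P^1$, and its $a$-periods are action variables.
\item[\rm(II)] We have $\sigma=\delta\log w\wedge\delta z/\sqrt{Q(z)}$, where $Q\ne0$ is a polynomial of degree at most $4$ and $w\in\C(\CC)(\sqrt Q)$.
\item[\rm(III)] The surface \eqref{weier} is birational to an elliptic K3 surface, to a rational elliptic surface, or to the product of $\P^1$ and an elliptic curve.
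\end{itemize}
\end{Corollary}

\begin{proof}
If the cubic is cuspidal, then $\sigma=\delta y\wedge\delta z$ with $\Tr y=0$. Hence $\pa_iv=\theta_i$ is holomorphic, which gives the assertions about $v$. The matrix is the operator of multiplication by $y$ on the direct image of a general line bundle of degree $g+n-1$. This is the usual inverse spectral transform, which is written in terms of the Szeg\H{o} kernel in \cite[Section 3.2]{BKS}.

If the cubic is nodal, then $g_2=3P^2$ and $g_3=P^3$ with $\deg P\le4$, so that $Y^2=(X-P)(2X+P)^2$. Put
\begin{gather*}
Q=-6P,\qquad s=\frac{2Y}{2X+P},\qquad w=\frac{s-\sqrt Q}{s+\sqrt Q}.
\end{gather*}
Then $\delta X/Y=\delta\log w/\sqrt Q$ for fixed $z$.

If the cubic is smooth, the degree bounds show that the fundamental line bundle of the minimal Weierstrass model has degree $2$, $1$ or $0$. These are the three surfaces in (III).
\end{proof}

The choices $Q=1$ and $Q=z^2$ in (II) give the separated forms of the rational and the trigonometric quadratic brackets.

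\section{Rational matrices and comparison with earlier results}\label{seclast}

We first check the conditions in the setting of \cite{BKS}. There $A(z)$ is traceless and has $m$ simple poles, and its residues sum to zero. Fix distinct eigenvalues for each residue, and let $n\ge3$ and $m\ge6$. Then $B$ is an open subset of the affine space of characteristic polynomials.

The curve lies in the total space of $\OO(m-2)$, and $K\sim((n-1)(m-2)-2)H$. The decomposition $z_*\OO_C=\bigoplus_{k=0}^{n-1}\OO(-k(m-2))$ gives $h^0(2H)=3$. Since $(n-2)(m-2)\ge4$, the class $K-2H$ is at least $(m-2)H$, so it defines a birational morphism. This is (C2).

At any point $z$ other than a pole, the affine space maps linearly onto the space of all monic polynomials in $y$ of degree $n$ with zero sum of roots. By Bertini's theorem the general cover therefore has simple branch points. A double root at a given point $(z,y)$ imposes two independent linear conditions, so $\RR$ is irreducible. Finally, for $\sigma=\delta y\wedge\delta z$ one has $\delta z_j=-\ep_j/y_\zeta(x_j)$. The cubic $c$ is then nonzero by Lemma \ref{lemcubic}, and the curves are not all isomorphic. This is (C1).

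Next we show that the irreducibility of $\RR$ cannot simply be omitted.

\begin{Example}
Let $n\ge3$ and $g\ge n^2$. Let $T$ be a curve parametrizing simple covers in which $z_1$ moves and all other branch points are fixed. Let $B\to T$ be the bundle of holomorphic differentials $v=y\,\d z$ that vanish at $x_1$, so that $\dim B=g$. Choose a holomorphic differential $\vartheta$ that depends rationally on $t\in T$ and has a simple pole at some $t_0\in T$. Away from the poles of $\vartheta$, the form
\begin{gather*}
\sigma=\Bigl(\delta y+\frac{\vartheta}{\d z}\,\delta z_1\Bigr)\wedge\delta z
\end{gather*}
is closed and regular on $\CC$. It maps the vectors tangent to the fibres of $B\to T$ onto $H^0(K-x_1)$. It maps a lift of $\pa/\pa z_1$ to a differential on which $\ep_1$ takes the value $\ep_1(\vartheta)-y_\zeta(x_1)$, and this is nonzero for general $v$. Hence $\sum\sigma(P_k)$ is an algebraic symplectic form on $\operatorname{Pic}^g$ over an open subset of $B$, and its connection is $a=0$.

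On a level set of $z$, the form $\eta$ has $n$ logarithmic poles over $t_0$. Their residues are the values of $\vartheta_0/\d z$ on the $n$ sheets, where $\vartheta_0\ne0$ is a holomorphic differential. If $\eta$ came from a one-dimensional algebraic group, the ratios of these residues would be rational, and hence independent of $z$. The monodromy group $S_n$ would then force the residues to be equal, contrary to $\Tr\vartheta_0=0$. So the conclusion of Theorem \ref{main} fails.
\end{Example}

\begin{Remark}
We close by indicating what was known and what we have borrowed.

Veselov and Novikov \cite{VN} introduced the class of brackets that have a separated form with respect to a given spectral parameter. Krichever and Phong \cite{KP} constructed such forms from pairs of abelian integrals. The closest general result is due to Hurtubise \cite{Hur}, see also the survey \cite{Hur2}. He assumes that the pullback of $\omega$ under an Abel map has rank two, and obtains a local analytic surface containing the curves. In Proposition \ref{propconn} the rank two property, up to the term $\beta$, is a conclusion. The main content of Theorem \ref{main} is that the surface is algebraic and belongs to the list \eqref{weier}, apart from the twist \eqref{twist}.

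In the opposite direction, Poisson surfaces are known to produce integrable systems \cite{Bot,Hur2,Muk}. Hurtubise and Markman \cite{HM} and Harnad and Hurtubise \cite{HH} explained the linear and quadratic brackets through the Poisson structures on a ruled surface given in advance. For compact symplectic manifolds fibred by Jacobians, Markushevich \cite{Mar} and Sawon \cite{Saw} recovered a K3 surface under further hypotheses, using the global geometry of the base. Here the base is an arbitrary algebraic variety, nothing is assumed about degenerate fibres, and the curves may be singular in the surface.

The expression of the cubic as a sum over the branch points is known for Hitchin systems \cite{Bal,BK}, and formulas of this type underlie \cite{BKS}. In Section \ref{secvar} we reverse that computation. Reduction modulo $p$ was used to study foliations of codimension one in \cite{CLLPT}. To our knowledge, the construction of a symmetry from the $p$-curvature in Proposition \ref{propp} is new.

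Theorem \ref{main} makes no assertion about hyperelliptic curves, Prym varieties, covers with fixed branch points, or spectral parameters on curves of positive genus.
\end{Remark}

\end{document}
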